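\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\e{{\varepsilon}}
\def\wt{\widetilde}
\def\what{\widehat}
\def\F{{\mathcal F}}
\def\N{{\mathcal N}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Cubic NLS with a potential: a short proof]{A short proof of modified scattering for the cubic Schr\"odinger equation with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55; 35B40}
\keywords{Nonlinear Schr\"odinger equation, modified scattering, Lippmann--Schwinger equation}

\begin{abstract}
We give a short proof of the theorem of Germain, Pusateri and Rousset on small solutions of the cubic Schr\"odinger equation on the line, with a generic potential that has no bound states. The Lippmann--Schwinger equation writes the linear flow and its inverse as superpositions of free flows. It follows that the $H^1$ norm of the distorted Fourier transform of the profile is equivalent, uniformly in time, to
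$\|u\|_{L^2}+\|(x-2it\partial_x)u\|_{L^2}+|t||u(t,0)|$.
The Leibniz rule bounds the cubic term in this norm, and the proof ends as it does without a potential. The two phase corrections are misstated in the original preprint. We prove the corrected formulas and show that the changes are necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation}
This note concerns small complex-valued solutions of
\begin{equation}\tag{NLS}\label{NLS}
i\partial_t u+L_Vu=|u|^2u,\qquad L_V=-\partial_x^2+V,\qquad u(0)=u_0,
\end{equation}
on the line. We write $\jb{x}=(1+x^2)^{1/2}$, and $V\in L^1_\gamma$ means that $\jb{x}^\gamma V\in L^1$. Our standing assumptions are
\begin{equation}\label{hyp}
V\in L^1_2\ \text{is real},\qquad L_V\ \text{has no eigenvalues},\qquad V\ \text{is generic}.
\end{equation}
Here $L_V$ is the self-adjoint operator with form domain $H^1$. Generic means that $\int Vm\,dx\neq0$, where $m$ is the solution of $-m''+Vm=0$ that tends to $1$ at $+\infty$. A solution of \eqref{NLS} is a continuous $H^1$-valued function that satisfies Duhamel's formula. Implicit constants depend only on $V$.

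\subsection{Previous results}
When $V=0$, small localized solutions decay like $|t|^{-1/2}$ and scatter after a logarithmic phase correction. See Hayashi and Naumkin \cite{HN}, and the later proofs \cite{LS,KP,IT}. With a potential, Cuccagna, Georgiev and Visciglia \cite{CGV} treated powers higher than cubic, and Delort \cite{Del} treated odd solutions of the cubic equation with $V$ even. Without symmetry assumptions, we know of three methods for generic potentials.

The first works in distorted Fourier space. Germain, Pusateri and Rousset \cite{GPR} assume $V\in W^{2,1}\cap L^1_\gamma$ with $\gamma>6$. They decompose the distribution that couples four generalized eigenfunctions, and estimate the resulting trilinear oscillatory integrals. Chen and Pusateri \cite{CP} simplified this approach and reached $V\in L^1_\gamma$ with $\gamma>5/2$, using pseudodifferential bounds, local decay and smoothing estimates.

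The second, due to I.~Naumkin \cite{Nau}, factorizes the linear propagator. One proves bounds and asymptotics for the nontrivial factor and, separately, for its inverse. Masaki, Murphy and Segata \cite{MMS} adapted it to a repulsive delta potential, for which all kernels are explicit.

The third, due to Stewart \cite{Ste}, covers $\gamma>2$ and is the simplest that we know. It expresses the distorted Galilean vector field through the flat one, and conversely, with three error operators in each direction. The errors are controlled by improved local decay and Strichartz estimates. The asymptotics come from testing with wave packets in the region $|x|\gtrsim\sqrt t$. A related strategy is used in \cite{KSW} for an inverse square potential.

For non-generic potentials, which we do not consider, see \cite{Nau2,CP2,Pol}.

\subsection{Motivation}
For $V=0$, the proof of \cite{HN} needs two facts about $J=x-2it\partial_x$. The norm $\|Ju\|_{L^2}$ controls the error in the linear asymptotics, and $J$ obeys a Leibniz rule on $|u|^2u$. Our purpose is to show that the same proof works under \eqref{hyp}, once the single number $|t||u(t,0)|$ is added to the norm.

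The extra work is one linear statement at fixed time, Proposition \ref{lin}. It is proved with Plancherel's theorem, integration by parts and Minkowski's inequality. We use no multilinear oscillatory integrals, pseudodifferential operators, Strichartz or smoothing estimates, wave packets, or dyadic decompositions.

\subsection{Main result}
The distorted Fourier transform $v\mapsto\wt v$ and the unitary scattering matrix $S(k)$ are recalled in Section \ref{secspec}, with the conventions of \cite{GPR}. The profile of a solution is
\[
f(t)=e^{-itL_V}u(t),\qquad \wt f(t,k)=e^{-itk^2}\wt u(t,k).
\]

\begin{thm}\label{main}
Assume \eqref{hyp}. Let $n=1$, or let $n=3$ and assume also $V\in W^{2,1}$. There are $\bar\e,C_0>0$, depending only on $V$, such that the following hold whenever
\[
\e_0:=\|u_0\|_{H^n}+\|xu_0\|_{L^2}\leq\bar\e,\qquad \kappa:=C_0\e_0^2 .
\]
\begin{itemize}
\item \emph{(Global existence and decay).} There is a unique global solution of \eqref{NLS}. It belongs to $C(\R;H^n)$, and
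\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\lesssim\e_0(1+|t|)^{-1/2}.
\end{equation}

\item \emph{(Global bounds).} For all $t\in\R$,
\begin{equation}\label{bounds}
\|\wt f(t)\|_{L^\infty}+(1+|t|)^{-\kappa}\Big(\|\jb{k}^n\wt f(t)\|_{L^2}+\|\partial_k\wt f(t)\|_{L^2}\Big)\lesssim\e_0 .
\end{equation}

\item \emph{(Asymptotics as $t\to+\infty$).} There is $W_{+\infty}\in L^\infty$ such that, for $t\geq0$ and $k\in\R$,
\begin{equation}\label{as+}
\Big|\wt f(t,k)\exp\Big(\frac i2\int_0^t|\wt f(s,k)|^2\frac{ds}{1+s}\Big)-W_{+\infty}(k)\Big|\lesssim\e_0^3(1+t)^{-1/4+\kappa}.
\end{equation}

\item \emph{(Asymptotics as $t\to-\infty$).} For $k>0$ let $Z(t,k)$ be the column vector $(\wt f(t,k),\wt f(t,-k))$, and define the self-adjoint matrix
\[
\mathcal S_1(t,k)=\tfrac12\,S(k)^{-1}\operatorname{diag}\big(|(SZ)_1|^2,|(SZ)_2|^2\big)\,S(k).
\]
There is $W_{-\infty}\in L^\infty$ such that, for $t\leq0$ and $k>0$,
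\begin{equation}\label{as-}
\Big|\exp\Big(i\int_0^t\mathcal S_1(s,k)\frac{ds}{1+|s|}\Big)Z(t,k)-W_{-\infty}(k)\Big|\lesssim\e_0^3(1+|t|)^{-1/4+\kappa}.
\end{equation}
\end{itemize}
\end{thm}

Three comments relate this statement to \cite[Theorem 1.1]{GPR}. We refer throughout to the 2017 arXiv text of that paper.

\begin{enumerate}
\item \emph{Exponents.} In \cite{GPR} a number $\alpha\in(0,1/4)$ is fixed in the bootstrap norm, and the data are then taken small. The two $L^2$ norms in \eqref{bounds} may grow there like $|t|^{1/100}$ and $|t|^{1/4-\alpha}$, and the rate of convergence is $|t|^{-\rho/2}$ with $\rho<\alpha/10$. For every such $\alpha$, these bounds follow from the case $n=3$ by choosing $\bar\e$ with $C_0\bar\e^2\leq\min(1/100,1/4-\alpha)$.

\item \emph{Two corrections.} The coefficient $1/2$ in \eqref{as+} and in $\mathcal S_1$ is printed in \cite{GPR} as $1/(2\sqrt{2\pi})$. In addition, for $t<0$ and $k\geq|t|^{-\rho}$, the matrix $\mathcal S_1$ is replaced there by its average with
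\[
\mathcal S_0=\tfrac12\operatorname{diag}\big(|Z_1|^2,|Z_2|^2\big),
\]
and the weight is printed as $ds/(1+s)$. Appendix \ref{appB} shows that the printed formulas are false. The correct forms are not new: the coefficient $1/2$, and the treatment of negative times by time reversal, are in \cite[Theorem 1.1 and Remark 1.2]{CP}.

\item \emph{The potential.} We need $V\in L^1_\gamma$ only for $\gamma=2$. The condition $V\in W^{2,1}$ serves only to identify $H^3$ with the domain of $L_V^{3/2}$.
\end{enumerate}

\subsection{Ideas of the proof}

\subsubsection{A norm in physical space}
The generalized eigenfunctions satisfy the Lippmann--Schwinger equation
\begin{equation}\label{LS0}
\sqrt{2\pi}\,\psi(x,k)=e^{ikx}+\int e^{i|k||x-y|}\,V(y)\,a(y,k)\,dy .
\end{equation}
The amplitude $a$ does not depend on $x$, and genericity makes it regular on each side of $k=0$. For fixed $y$ we therefore meet only a \emph{free} wave, evaluated at $|x-y|$. The operator $J$ commutes with this folding up to a sign and a multiplication by $y$. The adjoint operation produces one more term, a multiple of $t\,u(t,y)$. Integrating in $y$, we will obtain
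\begin{equation}\label{equiv0}
\|\wt f(t)\|_{H^1}\simeq\|u(t)\|_{L^2}+\|Ju(t)\|_{L^2}+|t||u(t,0)| .
\end{equation}
This holds for arbitrary functions, and in particular for $|u|^2u$, so the weighted estimate follows from the Leibniz rule.

The same formula gives the linear asymptotics, because for $t>0$ the folded waves are evaluated on the side from which they are moving away. We apply these asymptotics to $u$ and to $|u|^2u$, and compare the results. This gives the ordinary differential equation for $\wt f$, with no asymptotic analysis of the inverse flow.

\subsubsection{Relation to earlier proofs}
The nonlinear scheme is that of \cite{HN}, carried over to potentials in \cite{Nau}. The closest antecedent of our linear argument is \cite{MMS}. For the delta potential, Section 2 of that paper contains the explicit form of \eqref{LS0} and uses it for weighted bounds at $t=0$. Its Section 3 proves estimates that amount to \eqref{equiv0}, including the value at the origin. The comparison of the flat and distorted vector fields for general $V$ is the theme of \cite{Ste}. Writing wave operators as superpositions of translations and reflections is an idea of Yajima \cite{Yaj}; see also \cite{BS}.

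What we add is the observation that \eqref{LS0} gives both halves of \eqref{equiv0} and the linear asymptotics directly, for every potential satisfying \eqref{hyp}, from two crude bounds on $a$.

\subsubsection{Structure of the proof}
Section \ref{secspec} derives \eqref{LS0}, and Section \ref{seclin} proves the linear estimates. Section \ref{secw} bounds the weighted norm, assuming that $u$ decays. Section \ref{secp} recovers the decay and proves the asymptotics. From scattering theory we quote only the classical facts \eqref{TR}--\eqref{wr} and Theorem \ref{dft}.

\section{Spectral theory in dimension one}\label{secspec}

\subsection{Jost solutions}
For $k\in\R$, the Jost solutions of $-f''+Vf=k^2f$ are $f_\pm(x,k)=e^{\pm ikx}m_\pm(x,k)$, where
\begin{equation}\label{volt}
m_+(x,k)=1+\int_x^\infty D_k(y-x)V(y)m_+(y,k)\,dy,\qquad D_k(z)=\int_0^ze^{2ikr}\,dr,
\end{equation}
and $m_-$ solves the mirror-image equation, with the integral over $y<x$. The following standard bounds are proved in Appendix \ref{appA}.

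\begin{lem}\label{jost}
The functions $m_\pm$ are $C^1$ in $k$, and
\[
|m_\pm(x,k)|\lesssim\jb{x},\qquad|\partial_km_\pm(x,k)|\lesssim\jb{x}^2 .
\]
\end{lem}

\subsection{The scattering matrix}
For real $k\neq0$, the transmission and reflection coefficients have the following properties \cite[Section 2]{DT}:
\begin{gather}
Tf_\pm=\overline{f_\mp}+R_\mp f_\mp,\qquad
S(k):=\begin{pmatrix}T(k)&R_+(k)\\R_-(k)&T(k)\end{pmatrix}\ \text{is unitary},\label{TR}\\
\frac{2ik}{T(k)}=w(k):=2ik-\int V(y)m_\pm(y,k)\,dy .\label{wr}
\end{gather}
By Lemma \ref{jost}, $w$ is $C^1$ on $\R$ with bounded derivative. Since $|T|\leq1$ we have $|w(k)|\geq2|k|$, and genericity says that $w(0)\neq0$. Hence
\begin{equation}\label{wb}
|w(k)|\gtrsim\jb{k},\qquad|w'(k)|\lesssim1 .
\end{equation}

\subsection{Flat and distorted Fourier transform}
For $k>0$ put $\psi(x,\pm k)=(2\pi)^{-1/2}T(k)f_\pm(x,k)$, and let $\psi(x,0)=0$. Define
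\[
\what\F v(k)=\what v(k)=\frac1{\sqrt{2\pi}}\int e^{-ikx}v(x)\,dx,\qquad
\wt\F v(k)=\wt v(k)=\int\overline{\psi(x,k)}\,v(x)\,dx .
\]
We use the classical eigenfunction expansion \cite[Chapter 5]{Yaf}.

\begin{thm}\label{dft}
If $V\in L^1_1$ is real and $L_V$ has no eigenvalues, then $\wt\F$ extends from $L^1\cap L^2$ to a unitary operator on $L^2$, and $L_V=\wt\F^{-1}k^2\wt\F$. For $g\in L^1\cap L^2$ one has $\wt\F^{-1}g(x)=\int\psi(x,k)g(k)\,dk$.
\end{thm}

\subsection{Decomposition of $\psi(x,k)$}
For $k>0$ set $a(y,\pm k)=f_\pm(y,k)/w(k)$.

\begin{lem}\label{LSlem}
For $k\neq0$,
\begin{gather}
\sqrt{2\pi}\,\psi(x,k)=2i|k|\,a(x,k)=e^{ikx}+\int e^{i|k||x-y|}V(y)a(y,k)\,dy,\label{LS}\\
|a(y,k)|\lesssim\frac{\jb{y}}{\jb{k}},\qquad|\partial_ka(y,k)|\lesssim\frac{\jb{y}^2}{\jb{k}} .\label{ab}
\end{gather}
Moreover, if $v\in L^1$, then $\wt v$ is continuous and $\wt v(0)=0$.
\end{lem}

\begin{proof}
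Lemma \ref{jost} and \eqref{wb} give \eqref{ab}. The first equality in \eqref{LS} is \eqref{wr}. For $k>0$, equation \eqref{volt} reads
\[
2ikf_+(x,k)=2ike^{ikx}+\int_\R\big(e^{ik|x-y|}-e^{ik(x-y)}\big)V(y)f_+(y,k)\,dy,
\]
because the bracket vanishes for $y<x$. By \eqref{wr}, the right-hand side equals
\[
w(k)e^{ikx}+\int e^{ik|x-y|}V(y)f_+(y,k)\,dy.
\]
Dividing by $w(k)$ gives the second equality for $k>0$. The mirror-image computation with $f_-$ gives it for $k<0$.

The last expression in \eqref{LS} shows that $\psi$ is bounded. The middle one shows that $\psi(x,\cdot)$ is continuous and vanishes at $0$. Dominated convergence gives the last claim.
\end{proof}

\section{Preliminary results}\label{seclin}

From now on $n$ is as in Theorem \ref{main}.

\subsection{Sobolev norms}

\begin{lem}\label{sob}
A function $v\in L^2$ belongs to $H^n$ if and only if $\jb{k}^n\wt v\in L^2$, and $\|v\|_{H^n}\simeq\|\jb{k}^n\wt v\|_{L^2}$.
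\end{lem}

\begin{proof}
By Theorem \ref{dft}, the second condition describes the domain of $L_V^{n/2}$. For $n=1$ this is the form domain $H^1$. For $n=3$ the functions $V$ and $V'$ are bounded, so the domain is $\{v\in H^2:-v''+Vv\in H^1\}=H^3$. Both norms are complete and dominate the $L^2$ norm, so they are equivalent by the closed graph theorem.
\end{proof}

\subsection{Linear estimates}
For $t\in\R$ define the unitary operators
\[
U_0(t)g=\what\F^{-1}(e^{itk^2}g),\qquad U(t)g=\wt\F^{-1}(e^{itk^2}g),
\]
so that $u(t)=U(t)\wt f(t)$. The operator $J=x-2it\partial_x$ satisfies
\begin{equation}\label{JU}
JU_0(t)=iU_0(t)\partial_k
\end{equation}
on tempered distributions. We use the spaces
\[
\Sigma_n=\{v\in H^n:xv\in L^2\},\qquad Y_n=\{g\in H^1:\ g(0)=0,\ \jb{k}^ng\in L^2\}
\]
and the norms
\[
\|g\|_{Y_n}^2=\|g\|_{H^1}^2+\|\jb{k}^ng\|_{L^2}^2,\qquad
\|v\|_{X_t}=\|v\|_{L^2}+\|Jv\|_{L^2}+|t||v(0)| .
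\]
Finally, for $t>0$ let
\[
(M_tv)(k)=\sqrt{2t}\,e^{-i\pi/4}e^{itk^2}v(-2tk).
\]

\begin{prop}\label{lin}
For every $t\in\R$, the operator $U(t)$ maps $Y_1$ onto $\Sigma_1$. If $g\in Y_1$ and $v=U(t)g$, then, with constants independent of $t$,
\begin{align}
\|v\|_{X_t}&\simeq\|g\|_{H^1}&&(t\in\R),\label{equiv}\\
\|M_tv-g\|_{L^\infty}&\lesssim t^{-1/4}\|g\|_{H^1}&&(t>0).\label{asym}
\end{align}
\end{prop}

\begin{proof}
Fix $t$ and write $U_0=U_0(t)$.

\smallskip\noindent
\emph{Step 1: from $g$ to $v$.} Let $g\in Y_1$. Then $g\in L^1$, and $v\in H^1$ by Lemma \ref{sob}. By \eqref{LS} and Fubini's theorem,
\begin{equation}\label{rep}
v(x)=U_0g(x)+\int V(y)\,(U_0g_y)(|x-y|)\,dy,
\end{equation}
where
\[
g_y(k)=\mathbf 1_{k>0}\big[a(y,k)g(k)+a(y,-k)g(-k)\big].
\]
Since $g(0)=0$, the function $g_y$ has no jump at $k=0$. So \eqref{ab} gives $g_y\in Y_1$ and
\begin{equation}\label{gy}
\jb{y}\|g_y\|_{L^2}+\|\jb{k}\partial_kg_y\|_{L^2}\lesssim\jb{y}^2\|g\|_{H^1}.
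\end{equation}
For $F\in H^1$, the chain rule gives
\[
J\big[F(|x-y|)\big]=\operatorname{sign}(x-y)\,(JF)(|x-y|)+y\,F(|x-y|).
\]
Take $F=U_0g_y$. By \eqref{JU}, Minkowski's inequality, \eqref{gy} and $V\in L^1_2$,
\[
\|Jv\|_{L^2}\lesssim\|\partial_kg\|_{L^2}+\int|V(y)|\big(\|\partial_kg_y\|_{L^2}+|y|\|g_y\|_{L^2}\big)\,dy\lesssim\|g\|_{H^1}.
\]
In particular $xv=Jv+2it\partial_xv\in L^2$, so $v\in\Sigma_1$. Next, the first equality in \eqref{LS} gives
\[
\sqrt{2\pi}\,t\,v(0)=\int_0^\infty2itk\,e^{itk^2}g_0(k)\,dk=-\int_0^\infty e^{itk^2}\partial_kg_0(k)\,dk,
\]
where $g_0$ is $g_y$ at $y=0$. This is $O(\|g\|_{H^1})$ by Cauchy--Schwarz and \eqref{gy}. Since $\|v\|_{L^2}=\|g\|_{L^2}$, we have proved $\|v\|_{X_t}\lesssim\|g\|_{H^1}$.

\smallskip\noindent
\emph{Step 2: from $v$ to $g$.} Let $v\in\Sigma_1$ and $g=e^{-itk^2}\wt v$. Then $v\in L^1$, so $g$ is continuous and $g(0)=0$. Also $\jb{k}g\in L^2$ by Lemma \ref{sob}. It therefore suffices to bound $\partial_kg$ in $L^2$ on each half-line $\pm k>0$ by $\|v\|_{X_t}$.

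By \eqref{LS} and Fubini's theorem, for $k\neq0$,
\begin{equation}\label{rep*}
g(k)=U_0^{-1}v(k)+\int V(y)\,\overline{a(y,k)}\,h_y(|k|)\,dy,
\end{equation}
where
\[
h_y=U_0^{-1}v_y,\qquad v_y(r)=\mathbf 1_{r>0}\big[v(y+r)+v(y-r)\big].
\]
Clearly $\|h_y\|_{L^2}\lesssim\|v\|_{L^2}$. The function $v_y$ jumps by $2v(y)$ at $r=0$. Hence, with $\zeta=Jv-yv$,
\[
(r-2it\partial_r)v_y=\mathbf 1_{r>0}\big[\zeta(y+r)-\zeta(y-r)\big]-4it\,v(y)\,\delta_0 .
\]
Apply $U_0^{-1}$ and use \eqref{JU}. Since $U_0^{-1}\delta_0=(2\pi)^{-1/2}e^{-itk^2}$ is bounded,
\[
\|\jb{k}^{-1}\partial_kh_y\|_{L^2}\lesssim\|Jv\|_{L^2}+|y|\|v\|_{L^2}+|t||v(y)| .
\]
For $t\neq0$ we have $|Jv|=2|t||\partial_x(e^{ix^2/4t}v)|$, and integrating from $0$ to $y$ gives
\[
|t||v(y)|\leq|t||v(0)|+|y|^{1/2}\|Jv\|_{L^2}.
\]
Thus $\|\jb{k}^{-1}\partial_kh_y\|_{L^2}\lesssim\jb{y}\|v\|_{X_t}$. Now differentiate \eqref{rep*} and use \eqref{ab}:
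\begin{align*}
\|\partial_kg\|_{L^2(\pm k>0)}
&\lesssim\|Jv\|_{L^2}+\int|V(y)|\Big(\jb{y}^2\|h_y\|_{L^2}+\jb{y}\|\jb{k}^{-1}\partial_kh_y\|_{L^2}\Big)dy\\
&\lesssim\|v\|_{X_t}.
\end{align*}
So $g\in Y_1$. This proves surjectivity and completes the proof of \eqref{equiv}.

\smallskip\noindent
\emph{Step 3: asymptotics.} Let $t>0$ and $h\in Y_1$. Completing the square, and using the Fourier transform of the Gaussian, we find
\[
M_tU_0h(k)=e^{-i\pi/4}\sqrt{\frac t\pi}\int e^{it(k-\ell)^2}h(\ell)\,d\ell
=\what\F^{-1}\big(e^{-i\xi^2/4t}\,\what h(\xi)\big)(k).
\]
By Cauchy--Schwarz and scaling,
\begin{equation}\label{flat}
\|M_tU_0h-h\|_{L^\infty}\lesssim\Big\|\frac{e^{-i\xi^2/4t}-1}{\xi}\Big\|_{L^2_\xi}\|\partial_kh\|_{L^2}\lesssim t^{-1/4}\|\partial_kh\|_{L^2}.
\end{equation}
We use this with $h=g$ for the first term of \eqref{rep}. For the second term we take $h=g_y$, which vanishes for $k\leq0$. Evaluating at $k=-r/2t$ and using \eqref{gy} gives
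\[
\sqrt{2t}\,|U_0g_y(r)|\lesssim t^{-1/4}\jb{y}^2\|g\|_{H^1}\qquad\text{for all }r\geq0 .
\]
Only the values $r=|x-y|\geq0$ occur in \eqref{rep}. Integrating against $|V(y)|$ proves \eqref{asym}.
\end{proof}

\section{Weighted estimate}\label{secw}

By Lemma \ref{sob} and Proposition \ref{lin}, $U(t)$ maps $Y_n$ onto $\Sigma_n$, and
\begin{equation}\label{equivn}
\|g\|_{Y_n}\simeq\|v\|_{X_t}+\|v\|_{H^n},\qquad v=U(t)g .
\end{equation}
In particular $\|\wt{u_0}\|_{Y_n}\lesssim\e_0$. Set $\N(t,g)=U(t)^{-1}(|v|^2v)$. Duhamel's formula for \eqref{NLS} becomes
\begin{equation}\label{duh}
\wt f(t)=\wt{u_0}-i\int_0^t\N(s,\wt f(s))\,ds .
\end{equation}

\subsection{The cubic term}

\begin{prop}\label{cubic}
The map $\N(t,\cdot)$ sends $Y_n$ to itself and is Lipschitz on bounded sets, uniformly in $t$. Moreover,
\begin{equation}\label{tame}
\|\N(t,g)\|_{Y_n}\lesssim\|U(t)g\|_{L^\infty}^2\|g\|_{Y_n}.
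\end{equation}
\end{prop}

\begin{proof}
If $v_1,v_2,v_3\in\Sigma_n$, then $v_1\overline{v_2}v_3\in\Sigma_n$, and
\[
\|v_1\overline{v_2}v_3\|\lesssim\sum_{j=1}^3\|v_j\|\prod_{l\neq j}\|v_l\|_{L^\infty}
\]
holds both for the $H^n$ norm and for the $X_t$ norm. For $H^n$ this is the usual product estimate in $H^n\cap L^\infty$. For the terms $\|v\|_{L^2}$ and $|t||v(0)|$ it is obvious. For $\|Jv\|_{L^2}$ it follows from
\[
J(v_1\overline{v_2}v_3)=(Jv_1)\overline{v_2}v_3-v_1\overline{(Jv_2)}v_3+v_1\overline{v_2}(Jv_3).
\]
Now \eqref{equivn} gives \eqref{tame}. It also gives the Lipschitz bound, by trilinearity and the embedding $H^1\subset L^\infty$.
\end{proof}

\subsection{Local existence and the bootstrap assumption}
If $g$ is a continuous $Y_n$-valued function of time, then $\N(s,g(s))$ is continuous in $L^2$ and locally bounded in $Y_n$. It is therefore weakly continuous and locally Bochner integrable in $Y_n$. By Proposition \ref{cubic}, Picard iteration gives a maximal solution $\wt f\in C([0,t_*);Y_n)$ of \eqref{duh}, whose norm is unbounded if $t_*<\infty$. Then $u(t)=U(t)\wt f(t)$ is continuous in $H^n$ and solves \eqref{NLS}. Uniqueness in $C(I;H^1)$ follows from Gronwall's inequality for the $L^2$ norm of a difference of solutions.

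Let $\e_1=K\e_0$, where $K\geq1$ will be chosen later. Implicit constants will not depend on $K$. Suppose that, for some $\tau<t_*$,
\begin{equation}\label{boot}
\|u(t)\|_{L^\infty}\leq\e_1(1+t)^{-1/2},\qquad0\leq t\leq\tau .
\end{equation}
Write $\N(t)=\N(t,\wt f(t))$. From \eqref{duh}, \eqref{tame} and Gronwall's inequality we get, on $[0,\tau]$,
\begin{equation}\label{growth}
\|\wt f(t)\|_{Y_n}\lesssim\e_0(1+t)^{\kappa},\qquad
\|\N(t)\|_{Y_n}\lesssim\e_1^3(1+t)^{-1+\kappa},
\end{equation}
where $\kappa=C\e_1^2$ and $C$ depends only on $V$. This is the weighted estimate.

\section{Pointwise estimate}\label{secp}

\subsection{The asymptotic ODE}
Evaluation at a point is continuous on $Y_n$. So for each $k$ the function $\wt f(\cdot,k)$ is $C^1$, and $i\partial_t\wt f=\N$ pointwise.

\begin{prop}\label{ode}
Assume \eqref{boot} and $\kappa\leq1/8$. Then on $[0,\tau]$,
\[
\Big\|i\partial_t\wt f-\frac{|\wt f|^2\wt f}{2(1+t)}\Big\|_{L^\infty}\lesssim\e_1^3(1+t)^{-5/4+\kappa}.
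\]
\end{prop}

\begin{proof}
For $t\leq1$ both terms are $O(\e_1^3)$ by \eqref{growth}. Let $t\geq1$ and $\omega=M_tu(t)$. By the definition of $M_t$,
\[
\|\omega\|_{L^\infty}=\sqrt{2t}\,\|u(t)\|_{L^\infty}\lesssim\e_1,\qquad M_t(|u|^2u)=\frac{|\omega|^2\omega}{2t}.
\]
Apply \eqref{asym} to $u=U(t)\wt f$ and to $|u|^2u=U(t)\N$. With \eqref{growth}, this gives
\begin{equation}\label{two}
\|\omega-\wt f\|_{L^\infty}\lesssim\e_0t^{-1/4+\kappa},\qquad
\Big\|\frac{|\omega|^2\omega}{2t}-\N\Big\|_{L^\infty}\lesssim\e_1^3t^{-5/4+\kappa}.
\end{equation}
The first bound implies $\|\wt f\|_{L^\infty}\lesssim\e_1$, and then
$\big\||\omega|^2\omega-|\wt f|^2\wt f\big\|_{L^\infty}\lesssim\e_1^3t^{-1/4+\kappa}$.
So we may replace $\omega$ by $\wt f$ in the second bound. Replacing $1/t$ by $1/(1+t)$ costs $O(\e_1^3t^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $t\geq0$}
Let
\[
W(t,k)=\wt f(t,k)\exp\Big(\frac i2\int_0^t|\wt f(s,k)|^2\frac{ds}{1+s}\Big).
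\]
Proposition \ref{ode} says that $|\partial_tW|\lesssim\e_1^3(1+t)^{-5/4+\kappa}$. Hence
\begin{equation}\label{cauchy}
\|W(t_2)-W(t_1)\|_{L^\infty}\lesssim\e_1^3(1+t_1)^{-1/4+\kappa},\qquad0\leq t_1\leq t_2\leq\tau .
\end{equation}
Since $|W|=|\wt f|$ and $W(0)=\wt{u_0}$, we get $\|\wt f(t)\|_{L^\infty}\lesssim\e_0+\e_1^3$. We now use the first bound in \eqref{two} for $t\geq1$, and $\|u\|_{L^\infty}\lesssim\|\wt f\|_{Y_n}\lesssim\e_0$ for $t\leq1$. The result is
\[
\|u(t)\|_{L^\infty}\leq C_1(\e_0+\e_1^3)(1+t)^{-1/2},\qquad0\leq t\leq\tau,
\]
where $C_1\geq1$ depends only on $V$.

Choose $K=4C_1$, and then $\bar\e$ so small that $\e_1^3\leq\e_0$ and $\kappa\leq1/8$. Then \eqref{boot} implies the same inequality with $\e_1/2$ in place of $\e_1$. It holds at $t=0$, because $\|u_0\|_{L^\infty}\leq\|u_0\|_{H^1}\leq\e_0$. By continuity it holds on $[0,t_*)$, and \eqref{growth} forces $t_*=\infty$.

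This proves \eqref{decay} and \eqref{bounds} for $t\geq0$, with $C_0=CK^2$. Letting $t_2\to\infty$ in \eqref{cauchy} gives \eqref{as+}.

\subsection{Proof of Theorem \ref{main} for $t\leq0$}
We reverse time, as in \cite[Remark 1.2]{CP}. Let $u^*$ be the solution on $[0,\infty)$ with data $\overline{u_0}$, and let $f^*$ and $W^*$ be its profile and modified profile. Then $u(t)=\overline{u^*(-t)}$ solves \eqref{NLS} for $t\leq0$ and satisfies \eqref{decay}. Since $\|\overline v\|_{X_t}=\|v\|_{X_{-t}}$, the equivalence \eqref{equivn} gives $\|\wt f(t)\|_{Y_n}\simeq\|\wt{f^*}(-t)\|_{Y_n}$. This proves the two $L^2$ bounds in \eqref{bounds}.

Let $k>0$. Conjugate the identity in \eqref{TR} and multiply it by $T$. Unitarity of $S$ gives $T\overline{R_\mp}=-R_\pm\overline T$, and so
$Tf_\mp=T\,\overline{Tf_\pm}+R_\pm\overline{Tf_\mp}$. In matrix form,
\[
S(k)\begin{pmatrix}\overline{\psi(x,k)}\\ \overline{\psi(x,-k)}\end{pmatrix}=\begin{pmatrix}\psi(x,-k)\\ \psi(x,k)\end{pmatrix}.
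\]
Integrating against $e^{-itk^2}u(t,x)$ gives
\[
S(k)Z(t,k)=\Big(\overline{\wt{f^*}(-t,-k)},\ \overline{\wt{f^*}(-t,k)}\Big).
\]
As $S$ is unitary, the $L^\infty$ bound in \eqref{bounds} follows. The matrices $\mathcal S_1(s,k)$ are all diagonalized by $S(k)$, so the substitution $s\mapsto-s$ gives
\begin{equation}\label{rev}
\exp\Big(i\int_0^t\mathcal S_1(s,k)\frac{ds}{1+|s|}\Big)Z(t,k)
=S(k)^{-1}\Big(\overline{W^*(-t,-k)},\ \overline{W^*(-t,k)}\Big).
\end{equation}
Thus \eqref{as-} follows from \eqref{as+} for $u^*$. The proof of Theorem \ref{main} is complete. \qed

\appendix

\section{Proof of Lemma \ref{jost}}\label{appA}

This is the usual Volterra iteration, as in \cite{DT}. By symmetry we treat only $m_+$. Let $p(x)=1+\max(-x,0)$ and $q(x)=1+\max(x,0)$. Then
\[
p(y)q(y)=1+|y|,\qquad y-x\leq p(x)q(y),
\]
and for $z\geq0$ we have $|D_k(z)|\leq z$ and $|\partial_kD_k(z)|\leq z^2$.

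Let $\mathcal K$ be the integral operator in \eqref{volt}. For $j=1,2$ and $y\geq x$,
\[
p(x)^{-j}\,|D_k(y-x)V(y)|\,p(y)^j\leq(1+|y|)^2|V(y)| .
\]
The right-hand side is integrable, and the variables in $\mathcal K^l$ are ordered. So $\mathcal K^l$ has norm at most $C^l/l!$ with respect to $\|p^{-j}\,\cdot\,\|_{L^\infty}$. Hence $I-\mathcal K$ has a bounded inverse for both norms, uniformly in $k$. The case $j=1$ gives $|m_+|\lesssim p$. Differentiating \eqref{volt} gives
\[
|(I-\mathcal K)\partial_km_+(x,k)|\leq\int_x^\infty(y-x)^2|V(y)m_+(y,k)|\,dy\lesssim p(x)^2\int q^2p\,|V|\,dy\lesssim p(x)^2,
\]
and the case $j=2$ gives $|\partial_km_+|\lesssim p^2$. The same bounds hold for difference quotients in $k$. Dominated convergence in the Neumann series then justifies the differentiation, and shows that $\partial_km_+$ is continuous in $k$. \qed

\section{The corrections to the phases are necessary}\label{appB}

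This appendix is not used in the proof of Theorem \ref{main}. By \eqref{wr} and \eqref{wb}, $|T|$ is continuous, tends to $0$ at $k=0$, and tends to $1$ at infinity. Fix $k>0$ with $|T(k)|^2=|R_\pm(k)|^2=1/2$. The functions $\psi(\cdot,\pm k)$ are linearly independent, so there is $\phi\in C_c^\infty$ with
\[
\big(\wt\phi(k),\wt\phi(-k)\big)=S(k)^{-1}(1,0)=\big(\overline{T(k)},\overline{R_+(k)}\big).
\]
Take $u_0=\eta\phi$ with $\eta>0$ small. Constants may now depend on $\phi$. For fixed $\eta$, the estimates below also hold at all frequencies close enough to $k$.

\subsection{Positive times}
By \eqref{cauchy}, $W(t,k)=\eta\overline{T(k)}+O(\eta^3)$ for all $t\geq0$. So $W_{+\infty}(k)\neq0$, and the continuous function $\Theta(t)=\int_0^t|\wt f(s,k)|^2\,ds/(1+s)$ tends to infinity. For real $c\neq1/2$, the product $\wt fe^{ic\Theta}=We^{i(c-1/2)\Theta}$ therefore has no limit. This rules out $c=1/(2\sqrt{2\pi})$.

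\subsection{Negative times}
By \eqref{cauchy} and \eqref{rev}, for all $t\leq0$,
\[
|(SZ)_1|=\eta+O(\eta^3),\qquad|(SZ)_2|=O(\eta^3),\qquad|Z_j|^2=\tfrac12\eta^2+O(\eta^4).
\]
Hence $\|\tfrac12(\mathcal S_0+\mathcal S_1)\|\leq\tfrac38\eta^2+O(\eta^4)$.

Suppose that $e^{iA(t)}Z(t,k)$ converges as $t\to-\infty$, where $A(t)$ is self-adjoint and
\[
\|A'(t)\|\leq\frac{1+o(1)}{|t|}\,\big\|\tfrac12(\mathcal S_0+\mathcal S_1)\big\| .
\]
This covers the formula of \cite{GPR} with either coefficient, and with any interpretation of its weight near $s=-1$. For self-adjoint matrices $\|e^{iA}-e^{iB}\|\leq\|A-B\|$, so
\[
\limsup_{t\to-\infty}|Z(2t,k)-Z(t,k)|\leq\tfrac38\eta^3\log2+O(\eta^5).
\]
But by \eqref{as-}, between times $t$ and $2t$ the component $(SZ)_1$ turns through the angle $\tfrac12\eta^2\log2+O(\eta^4)+o(1)$. Therefore
\[
\liminf_{t\to-\infty}|Z(2t,k)-Z(t,k)|\geq\tfrac12\eta^3\log2-O(\eta^5).
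\]
The two bounds are incompatible for small $\eta$.

\end{document}
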